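\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\XX}{\mathcal{X}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{The rate of almost sure convergence of maxima for SRB measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M_n$ be the maximum of $-\log\dist(\cdot,\tilde x)$ along the first $n$ points of an orbit. Holland, Nicol and T\"or\"ok proved that $M_n/\log n\to1/d_\nu$ almost surely for exponentially mixing SRB measures $\nu$ that are regular on annuli. We show that at typical targets this holds for every ergodic hyperbolic SRB measure of a diffeomorphism, and we study the error. For Young towers with one stable direction and square integrable return time we find the second order term of $M_n$, and prove a law of the iterated logarithm at the scale $\sqrt{\log n\log\log\log n}$. Its constant vanishes only under a rigidity condition on periodic orbits, and it is positive for almost every Benedicks--Carleson H\'enon map. Examples with discontinuities show that both hypotheses are sharp. In particular, with two stable directions the convergence can be arbitrarily slow.
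\end{abstract}

\section{Introduction}
Consider an ergodic system $(f,\XX,\nu)$, with $\XX$ a compact subset of a Riemannian manifold, and a target $\tilde x\in\XX$. The observable $\phi(x)=-\log\dist(x,\tilde x)$ gives a stationary process and its maxima,
\[
X_i=\phi\circ f^{i-1},\qquad M_n=\max(X_1,\dots,X_n).
\]
Write $d_\nu=\lim_{r\to0}\log\nu(B(\tilde x,r))/\log r$ for the local dimension. The main theorem of Holland, Nicol and T\"or\"ok \cite[Theorem 2.2]{HNT} says that, when $d_\nu$ exists,
\begin{equation}\label{eq.log}
\lim_{n\to\infty}\frac{M_n(x)}{\log n}=\frac1{d_\nu}\quad\textrm{a.s.}
\end{equation}
It has two hypotheses: decay of correlations for Lipschitz functions at an exponential rate (A1), and a H\"older bound on the measure of thin annuli about $\tilde x$ (A2). For polynomial rates it gives only bounds. For absolutely continuous $\nu$ the same authors show that $M_n-d_\nu^{-1}\log n=O(\log\log n)$. For singular measures, such as the SRB measure of the H\'enon map, they obtain no error term.

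In terms of hitting times, \eqref{eq.log} holds under superpolynomial decay without (A2) \cite{Gal}, and it can fail under polynomial decay \cite{GRS}. The refinements in \cite{GP,HKKP} compare $n$ with the measure of the target ball. To turn them into statements about $M_n$ one must know how the measure of a small ball fluctuates.

These fluctuations are understood for uniformly hyperbolic systems of special types. See \cite{PUZ} for conformal repellers and \cite{CU} for hitting times of cylinders. Leplaideur and Saussol \cite{LS} prove a central limit theorem for $\log\nu(B(x,r))$ for skew expanding maps, by a method that also covers Axiom A surface diffeomorphisms. The closest result to ours is due to Dolgopyat, Fayad and Liu \cite[Section 6]{DFL}. They prove a law of the iterated logarithm for closest approaches, for Gibbs measures of expanding circle maps. As in these works, we compare the logarithm of the measure of a ball with a Birkhoff sum.

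In this article we remove (A1) and (A2) for hyperbolic SRB measures, and we determine the error in \eqref{eq.log} for non-uniformly hyperbolic systems with one stable direction. The main difficulty is that a ball may meet many overlapping branches of the tower, and that these need not have bounded distortion in the stable direction. We also show that the hypotheses of \cite[Theorem 2.2]{HNT} alone imply no rate at all.

Section \ref{sec.results} contains the statements. In Section \ref{sec.general} we derive the positive results from three propositions. Section \ref{sec.appl} gives applications and Section \ref{sec.sharp} the counterexamples. After a discussion in Section \ref{sec.disc}, the technical proofs are given in Section \ref{sec.props} and the Appendix.

\section{Statement of results}\label{sec.results}
From now on \emph{almost surely} means for $\nu\times\nu$-a.e.\ pair $(\tilde x,x)$. The letters $C,c>0$ and $\alpha\in(0,1)$ denote constants that may change from line to line, and $a\asymp b$ means $c\le a/b\le C$.

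Let $\mathcal A$ be a countable alphabet with at least two letters, and let $\sigma$ be the shift on $\Sigma=\mathcal A^{\mathbb Z}$. We write $[w]$ for the cylinder of a word $w$, and $\omega^-=(\omega_i)_{i<0}$ and $\omega^+=(\omega_i)_{i\ge0}$ for the past and future of $\omega$.

\begin{enumerate}
\item[(B1)] {\bf (Symbolic model).} There are an ergodic measure $\mu$ on $\Sigma$ of full support, a return time $R:\mathcal A\to\mathbb N$ with $\bar R=\int R(\omega_0)\,d\mu<\infty$, and a map $\pi:\Sigma\to\XX$ such that:
\begin{enumerate}
\item $\pi\sigma\omega=f^{R(\omega_0)}\pi\omega$ a.e., and $\nu=\bar R^{-1}\sum_{\ell\ge0}\nu_\ell$, where $\nu_\ell$ is the image under $f^\ell\circ\pi$ of $\mu$ restricted to $\{R(\omega_0)>\ell\}$;
\item $K^{-1}\mu[v]\mu[w]\le\mu[vw]\le K\mu[v]\mu[w]$ for some $K$ and all words $v,w$;
\item $\dist(f^\ell\pi\omega,f^\ell\pi\omega')\le C\alpha^k$ if $\omega_i=\omega_i'$ for $|i|\le k$ and $0\le\ell<R(\omega_0)$.
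\end{enumerate}
\end{enumerate}
This assumption puts no restriction on the rate of mixing of $f$.

\begin{thm}\label{thm.log}
Let $\nu$ be an ergodic hyperbolic SRB measure of a $C^{1+\beta}$ diffeomorphism of a closed manifold. Then \eqref{eq.log} holds almost surely. The same is true for any system that satisfies (B1) and has a.e.\ a positive finite local dimension.
\end{thm}

Theorem \ref{thm.log} is the easy part of the paper. It combines known symbolic dynamics with inducing, a familiar route to logarithm laws (see for example \cite{GHPZ}). For the error term we need the geometry of a Young tower.

\begin{enumerate}
\item[(B2)] {\bf (Young tower).} The map $f$ is a $C^{1+\beta}$ diffeomorphism of a neighbourhood of $\XX$ onto its image, $\nu$ is hyperbolic, and (B1) holds. There are $C^1$-compact families $\Gamma^u$ and $\Gamma^s$, each consisting of disjoint disks, of complementary dimensions. Each $\gamma^u\in\Gamma^u$ meets each $\gamma^s\in\Gamma^s$ exactly once, transversally, and $\Lambda$ is the set of these intersection points. After discarding a null set of sequences:
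\begin{enumerate}
\item $\pi\omega=\gamma^u(\omega^-)\cap\gamma^s(\omega^+)$, and these two disks are tangent there to the Oseledets spaces $E^u$ and $E^s$. Distinct futures have distinct stable disks, and $f^{R(\omega_0)}\gamma^s(\omega^+)\subset\gamma^s((\sigma\omega)^+)$. The image of a stable disk after $k$ returns has diameter at most $C\alpha^k$.
\item For $\gamma\in\Gamma^u$, the law of the point $\gamma\cap\gamma^s(\omega^+)$ is comparable, uniformly in $\gamma$, to the volume of $\gamma$ restricted to $\Lambda$.
\item The function $y(\omega)=\log|\det Df^{R(\omega_0)}|_{E^u(\pi\omega)}|$ varies by at most $C\alpha^k$ on cylinders on $[-k,k]$, and $\mu[\omega_0\dots\omega_{k-1}]\asymp\exp(-\sum_{i<k}y(\sigma^i\omega))$.
\item $|\mu(A\cap A')-\mu(A)\mu(A')|\le C\alpha^n\mu(A)\mu(A')$ if $A$ depends on coordinates $\le0$ and $A'$ on coordinates $\ge n\ge1$.
\end{enumerate}
\end{enumerate}
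These are the standard properties of a system modelled by a tower as in \cite{Young} with integrable return time. There $\mu$ is the natural extension of the invariant measure of the quotient Gibbs--Markov map, and (d) is proved in \cite{AD}. No distortion bound is assumed in the stable direction.

As in \cite{Young}, we allow in (B2) discontinuities that the tower does not see. This means that $f$ is injective, and that $\XX$ is cut into finitely many pieces with $\nu$-null boundaries, on each of which $f$ is the restriction of a $C^{1+\beta}$ diffeomorphism. We require that, for each letter $a$ and each $\ell<R(a)$, the $\ell$-th images of all stable disks with $\omega_0=a$ lie in one piece. Iterates on these disks then denote the corresponding compositions of diffeomorphisms, and the proofs are unchanged.

Suppose that the stable disks are curves, and let $u=\dim E^u$. Put
\[
J^u=|\det Df|_{E^u}|,\qquad J^\perp=|\det Df|/J^u .
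\]
Thus $Df$ multiplies the distance to the hyperplane $E^u$ by $J^\perp$. The numbers $\lambda^u=\int\log J^u\,d\nu$ and $\lambda^s=-\int\log J^\perp\,d\nu$ are positive. With $\theta=\lambda^u/\lambda^s$, define
\[
\Psi=\log J^u+\theta\log J^\perp,\qquad \Phi=\log J^u-u\log J^\perp .
\]
Then $\int\Psi\,d\nu=0$. Let $m_n(\tilde x)$ be the least $m\ge1$ with $\sum_{i=1}^m\Phi(f^{-i}\tilde x)\ge\log n$.

\begin{thm}\label{thm.exp}
Suppose that (B2) holds, the stable disks are curves and $R\in L^2(\mu)$. Then $d_\nu=u+\theta$, and almost surely
\begin{equation}\label{eq.exp}
M_n(x)=\frac{\log n}{d_\nu}-\frac1{d_\nu}\sum_{i=1}^{m_n(\tilde x)}\Psi(f^{-i}\tilde x)+E_n,
\end{equation}
where $E_n=o(\sqrt{\log n})$. If $R$ has exponential tails, then $E_n=O(\log\log n)$.
\end{thm}

The value of $d_\nu$ is the Ledrappier--Young formula. Note that the second order term depends on the target only, and not on $x$. By a \emph{periodic orbit of the tower} we mean the orbit of a point $\pi(\dots www\dots)$, with $E^u$ taken tangent to $\Gamma^u$.

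\begin{thm}\label{thm.lil}
Under the assumptions of Theorem \ref{thm.exp},
\[
\varsigma=\limsup_{m\to\infty}\frac{\sum_{i=1}^m\Psi(f^{-i}\tilde x)}{\sqrt{2m\log\log m}}
\]
is a.e.\ a finite constant, and the following hold.
\begin{enumerate}
\item For either choice of sign, almost surely
\begin{equation}\label{eq.lil}
\limsup_{n\to\infty}\ \pm\frac{M_n(x)-d_\nu^{-1}\log n}{\sqrt{2\log n\,\log\log\log n}}=\frac{\varsigma}{d_\nu^{3/2}\sqrt{\lambda^s}} .
\end{equation}
\item $\varsigma=0$ if and only if $\Psi$ sums to zero on every periodic orbit of the tower. In that case $M_n-d_\nu^{-1}\log n$ satisfies the bounds given for $E_n$.
\end{enumerate}
\end{thm}

\begin{rmk}\upshape
For exponential tails this is a dichotomy: the error is either $O(\log\log n)$ or of the exact order \eqref{eq.lil}, with nothing in between. The order $\log\log n$ is already attained by i.i.d.\ exponential variables. Taking exponentials gives the corresponding results for the observables $\dist(x,\tilde x)^{-a}$, $a>0$.
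\end{rmk}

Neither of the two extra hypotheses in Theorem \ref{thm.exp} can be weakened to $R\in L^p$, $p<2$, or to two stable directions.

\begin{thm}\label{thm.sharp}
\begin{enumerate}
\item For each $a\in(1/2,1)$ there is a piecewise smooth map of the square that satisfies (B2), with stable curves and $\mu(R>n)\asymp n^{-1/a}$, such that almost surely
\[
\limsup_{n\to\infty}\frac{|M_n-d_\nu^{-1}\log n|}{(\log n)^a}>0 .
\]
\item For each positive sequence $\epsilon_n\to0$ there is a uniformly hyperbolic piecewise affine map of the cube that satisfies (B2) with $R\equiv1$ and two-dimensional stable disks, (A1) with an exponential rate, and (A2), such that $d_\nu=2$ and almost surely
\[
\limsup_{n\to\infty}\frac1{\epsilon_n}\Big(\frac{M_n}{\log n}-\frac1{d_\nu}\Big)=\infty .
\]
\end{enumerate}
\end{thm}

\noindent{\bf The baker's map.} Cut the square into vertical strips of widths $p_0$ and $p_1$, and map them affinely onto the bottom and top thirds. Here $R\equiv1$, $\lambda^s=\log3$ and $\lambda^u=-\sum p_i\log p_i$, and the terms $\Psi\circ f^{-i}$ are i.i.d. Hence $\varsigma=\sqrt{p_0p_1}\,|\log(p_0/p_1)|$. The error is $O(\log\log n)$ when $p_0=1/2$, and is of the exact order \eqref{eq.lil} otherwise.

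\section{Almost sure growth rates via the measure of balls}\label{sec.general}
\subsection{Hitting times}
For a given target put
\[
L(s)=-\log\nu(B(\tilde x,e^{-s})),\qquad \tau_j(x)=\min\{n:M_n(x)>j\}.
\]

\begin{prop}\label{prop.hit}
Suppose (B1) holds. Almost surely, for all large integers $j$,
\[
L(j)-2\log j\le\log\tau_j\le L(j+1)+2\log j .
\]
\end{prop}

\begin{proof}
By invariance $\nu(\tau_j\le N)\le Ne^{-L(j)}$. So the first inequality fails with probability at most $j^{-2}$, and the Borel--Cantelli lemma applies.

The densities $d\nu_\ell/d\nu$ sum to $\bar R$. By the Besicovitch differentiation theorem, for a.e.\ $\tilde x$ there are $\ell$ and $c>0$ such that $\nu_\ell(B(\tilde x,r))\ge c\,\nu(B(\tilde x,r))$ for small $r$. Fix such a target, and choose $q=O(j)$ with $C\alpha^q<e^{-j}-e^{-j-1}$. Let $U$ be the union of the cylinders on $[-q,q]$ that contain some $\omega$ with $R(\omega_0)>\ell$ and $f^\ell\pi\omega\in B(\tilde x,e^{-j-1})$. Then $\mu(U)\ge ce^{-L(j+1)}$, and $f^\ell\pi U\subset B(\tilde x,e^{-j})$ by (B1c).

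Let $N=\lceil2K\log j/\mu(U)\rceil$. Applying (B1b) to successive blocks gives
\[
\mu\{\omega:\sigma^{i(2q+1)}\omega\notin U\textrm{ for }1\le i\le N\}\le(1-\mu(U)/K)^N\le j^{-2}.
\]
So for a.e.\ $\omega$ and large $j$, the orbit of $\pi\omega$ enters $B(\tilde x,e^{-j})$ at some time between $R(\omega_0)$ and $\sum_{i\le N(2q+1)}R(\omega_i)$. By the ergodic theorem this sum is at most $2\bar RN(2q+1)$. Hence $\tau_j=O(j\log j\,e^{L(j+1)})$ at each of the points $f^i\pi\omega$ with $i<R(\omega_0)$. By (B1a) this covers $\nu$-a.e.\ $x$.
\end{proof}

\paragraph{Proof of Theorem \ref{thm.log}.}
If $L(j)/j\to d_\nu\in(0,\infty)$, then $\log\tau_j/j\to d_\nu$ by Proposition \ref{prop.hit}. Since $j<M_n\le j+1$ when $\tau_j\le n<\tau_{j+1}$, we get \eqref{eq.log}. An ergodic hyperbolic SRB measure satisfies (B1) by Lemma \ref{lem.code}. Its local dimension exists and is a.e.\ constant by \cite{BPS}, and is positive because the entropy is. \qed

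\subsection{The measure of small balls}
Assume (B2), with stable curves. Put $t(\omega)=-\sum_{\ell<R(\omega_0)}\log J^\perp(f^\ell\pi\omega)$, and
\[
Y_k=\sum_{i=1}^ky\circ\sigma^{-i},\quad T_k=\sum_{i=1}^kt\circ\sigma^{-i},\quad Z_k=Y_k+uT_k,\quad S_k=Y_k-\theta T_k .
\]
We have $|y|,|t|\le CR(\omega_0)$. With $d=u+\theta$, the definitions and the ergodic theorem give
\begin{equation}\label{eq.id}
dT_k=Z_k-S_k,\qquad T_k\sim\bar R\lambda^sk,\qquad Z_k\sim d\bar R\lambda^sk .
\end{equation}
The next two propositions are proved in Section \ref{sec.props}. Both assume that $R\in L^2$.

\begin{prop}\label{prop.ball}
There is a non-decreasing sequence $\rho_k\ge\log k$, with $\rho_k=o(\sqrt k)$, and with $\rho_k=O(\log k)$ if $R$ has exponential tails, such that for a.e.\ $\omega$ and all large $k$:
\begin{enumerate}
\item for $0\le i\le j\le k$,
\[
\sum_{i<l\le j}R(\omega_{-l})\le C(j-i+\rho_k),\qquad Z_j-Z_i\ge c(j-i)-C\rho_k;
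\]
\item for each target $\tilde x=f^\ell\pi\omega$ with $0\le\ell<R(\omega_0)$,
\[
L(T_k-C\rho_k)\le Z_k+C\rho_k,\qquad L(T_k+C\rho_k)\ge Z_k-C\rho_k .
\]
\end{enumerate}
\end{prop}

\begin{prop}\label{prop.sum}
There is a finite $V\ge0$ such that $\limsup_k\pm S_k/\sqrt{2k\log\log k}=V$ a.e. We have $V=0$ if and only if $\Psi$ sums to zero on every periodic orbit of the tower, and in that case $S_k=O(\rho_k)$ a.e.
\end{prop}

\subsection{Proof of main results}
Fix a typical target $\tilde x=f^\ell\pi\omega$ and a typical $x$. Proposition \ref{prop.ball}(2), \eqref{eq.id} and the monotonicity of $L$ give $L(s)/s\to d$, so $d_\nu=d$. We claim that for each fixed $B$, and large $k$,
\begin{equation}\label{eq.key}
|\log n-Z_k|\le B\rho_{2k}\quad\Longrightarrow\quad dM_n=\log n-S_k+O(\rho_{2k}).
\end{equation}
Write $\rho=\rho_{2k}$ and $k_\pm=k\pm\lceil D\rho\rceil$, with a constant $D$ to be chosen. For large $k$ we have $k_\pm\in[k/2,2k]$. Proposition \ref{prop.ball}(1) gives
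\[
\pm(Z_{k_\pm}-\log n)\ge(cD-C-B)\rho .
\]
Let $j_+=\lceil T_{k_+}+C\rho\rceil$ and $j_-=\lfloor T_{k_-}-C\rho\rfloor-1$. Then $j_\pm\asymp k$, so Propositions \ref{prop.hit} and \ref{prop.ball}(2) give
\begin{equation}\label{eq.tau}
\log\tau_{j_+}\ge Z_{k_+}-C'\rho,\qquad \log\tau_{j_-}\le Z_{k_-}+C'\rho,
\end{equation}
with $C'$ independent of $D$. For large $D$ it follows that $\tau_{j_-}\le n<\tau_{j_+}$, that is, $j_-<M_n\le j_+$. Also $T_{k_\pm}=T_k+O(\rho)$, by Proposition \ref{prop.ball}(1). Hence $M_n=T_k+O(\rho)$, and \eqref{eq.key} follows from \eqref{eq.id}.

\paragraph{Proof of Theorem \ref{thm.exp}.}
Let $m(k)=\ell+\sum_{i=1}^kR(\omega_{-i})$, so that $f^{-m(k)}\tilde x=\pi\sigma^{-k}\omega$. The functions $\Phi$ and $\Psi$ are bounded, and $R(\omega_{-k-1})=O(\rho_{2k})$. So for $m(k)\le m<m(k+1)$,
\begin{equation}\label{eq.real}
\sum_{i=1}^m\Phi(f^{-i}\tilde x)=Z_k+O(\rho_{2k}),\qquad \sum_{i=1}^m\Psi(f^{-i}\tilde x)=S_k+O(\rho_{2k}).
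\end{equation}
For $m=m_n$ the first sum is $\log n+O(1)$. Thus \eqref{eq.key} applies to the corresponding $k$, and $k\sim\log n/(d\bar R\lambda^s)$. This gives \eqref{eq.exp} with $E_n=O(\rho_{2k})$. \qed

\paragraph{Proof of Theorem \ref{thm.lil}.}
Since $m(k)\sim\bar Rk$, \eqref{eq.real} and Proposition \ref{prop.sum} give $\varsigma=V/\sqrt{\bar R}$. We have just seen that every large $n$ satisfies the hypothesis of \eqref{eq.key} for some $k$. Conversely, every large $k$ satisfies it with $n=\lceil e^{Z_k}\rceil$. For all such pairs,
\[
k\log\log k\sim\frac{\log n\,\log\log\log n}{d\bar R\lambda^s}.
\]
Both assertions now follow from \eqref{eq.key} and Proposition \ref{prop.sum}. \qed

\section{Application of results: non-uniformly hyperbolic systems}\label{sec.appl}
\subsubsection*{H\'enon maps}
Let $f(x_1,x_2)=(1-ax_1^2+x_2,bx_1)$. For each small $b>0$ there is a set $\Delta_b$ of values of $a$, of positive measure, for which $f$ has an SRB measure modelled by a Young tower with exponential tails \cite{BC,BY}. For these parameters \cite[Theorem 4.1]{HNT} gives \eqref{eq.log}.

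\begin{cor}
For every $a\in\Delta_b$, the expansion \eqref{eq.exp} holds with $E_n=O(\log\log n)$. For a.e.\ small $b$ and a.e.\ $a\in\Delta_b$, the constant in \eqref{eq.lil} is strictly positive.
\end{cor}

\begin{proof}
The first claim is Theorem \ref{thm.exp}. For the second, note that $\Psi=(1-\theta)\log J^u+\theta\log b$, and that $\theta<1$ because $\lambda^s=\lambda^u-\log b$. So if $\varsigma=0$, all periodic orbits of the tower have the same unstable exponent. There are infinitely many of them, since they are dense in the support of $\pi_*\mu$. Take two, and let $N$ be twice a common multiple of their periods. On both orbits $Df^N$ has the same positive unstable eigenvalue and the same determinant, hence the same trace. By Lemma \ref{lem.trace} this occurs only for a null set of $(a,b)$. Now apply Fubini's theorem.
\end{proof}

In particular, the $O(\log\log n)$ bound of \cite{HNT} for absolutely continuous measures fails for these attractors.

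\subsubsection*{Intermittent maps}
For $a\in(0,1)$ let $g(x_1)=x_1(1+2^ax_1^a)$ on $[0,1/2)$ and $g(x_1)=2x_1-1$ on $[1/2,1]$. Number the branches $i=0,1$, and put
\begin{equation}\label{eq.int}
f(x_1,x_2)=\big(g(x_1),(x_2+2i)/3\big).
\end{equation}
The first return of $g$ to $[1/2,1]$ is a Gibbs--Markov map with full branches, one for each return time, and $\mu(R=n)\asymp n^{-1-1/a}$; see \cite{Young99}. Hence (B2) holds with horizontal and vertical segments as disks, and
\begin{equation}\label{eq.ty}
t=R(\omega_0)\log3,\qquad y=O(\log(1+R(\omega_0))).
\end{equation}
For $a<1/2$ our theorems apply, although correlations decay only polynomially. Moreover $\varsigma>0$, since by \eqref{eq.ty} the sum of $\Psi$ is negative on a periodic orbit with a single long return.

\section{Systems with slower convergence}\label{sec.sharp}
\subsection{Proof of Theorem \ref{thm.sharp}(1)}
Take the map \eqref{eq.int} with $a>1/2$. The proof of Proposition \ref{prop.ball}(2) uses only three facts about the words it considers: their total return time is $O(k)$, and they satisfy the two conclusions of Lemma \ref{lem.arc}. In this example both conclusions hold for every word with no error at all. The first fact holds eventually, by the ergodic theorem. So Proposition \ref{prop.ball}(2) holds with $\rho_k=\log k$, and $d_\nu=d$.

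Suppose that $M_n=d^{-1}\log n+o((\log n)^a)$ at a typical pair. Then $\log\tau_j=dj+o(j^a)$. Using \eqref{eq.tau} with $k_\pm=k$ and $\rho=\log k$, we get $Z_k=dT_k+o(k^a)$, that is, $S_k=o(k^a)$. By \eqref{eq.ty}, $R(\omega_{-k})=o(k^a)$.

On the other hand, by (B1b) the conditional probability of $R(\omega_{-k})>k^a$, given the letters to its right, is at least $c/k$. By L\'evy's conditional Borel--Cantelli lemma this event a.s.\ occurs infinitely often, a contradiction. \qed

\subsection{Proof of Theorem \ref{thm.sharp}(2)}
We use Furstenberg's projections of the one-dimensional Sierpi\'nski gasket, and an arithmetic observation found in \cite{Kenyon}. The idea of choosing a parameter extremely close to a sequence of exact overlaps appears in \cite{Baker,BK}.

For $\zeta\in(0,1/2)$ let $(c_0,c_1,c_2)=(0,1,\zeta)$. On the $i$-th third of $[0,1]^3$ in the $x_1$ direction, $i=0,1,2$, define
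\[
f(x_1,x_2,x_3)=\Big(3x_1-i,\ \frac{x_2+c_i}3,\ \frac{x_3+4i}9\Big).
\]
This map is injective. Its SRB measure is $\nu=\pi_*\mu$, where $\mu$ is the uniform Bernoulli measure on $\{0,1,2\}^{\mathbb Z}$ and
\[
\pi\omega=\Big(\sum_{i\ge0}\omega_i3^{-i-1},\ \sum_{i\ge1}c_{\omega_{-i}}3^{-i},\ \sum_{i\ge1}4\omega_{-i}9^{-i}\Big).
\]
So (B2) holds with $R\equiv1$. Since $\pi$ is H\"older, (A1) holds with an exponential rate. Also $\nu$ is the product of Lebesgue measure in $x_1$ with a measure in $(x_2,x_3)$. An annulus of width $\epsilon$ therefore has measure $O(\sqrt\epsilon)$, which is (A2).

For a word $w$ of length $k$ put $\langle w\rangle=\sum_ic_{w_i}3^{-i}\in[0,1/2]$. Changing $\zeta$ by $\delta$ changes $\langle w\rangle$ by at most $\delta/2$. Let $N_k$ be the largest number of words of length $k$ whose values lie in a closed interval of length $3^{-k}$. For $\tilde x=\pi\omega$, let $w=\omega_{-k-1}\dots\omega_{-2k}$, and let $P_k\ge1$ be the number of words $w'$ of length $k$ with $|\langle w'\rangle-\langle w\rangle|\le3^{-k}$. Then
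\begin{equation}\label{eq.cube}
\nu(B(\tilde x,9^{-k}))\le6N_k81^{-k},\qquad \nu(B(\tilde x,3\cdot9^{-k}))\ge P_k81^{-k}.
\end{equation}
For the first bound, the third coordinate forces a point of the ball to share the first $k$ past digits of $\omega$. The second coordinate then confines the value of its next $k$ past digits to an interval of length $3\cdot3^{-k}$. Its first coordinate lies in an interval of length $2\cdot9^{-k}$. For the second bound, keep the digits $\omega_{-k},\dots,\omega_{2k-1}$ and replace $w$ by any of the words $w'$.

\paragraph{The dimension is $2$ for generic $\zeta$.}
If $\langle vw\rangle$ lies in a given interval of length $3^{-k-l}$, where $v$ and $w$ have lengths $k$ and $l$, then $\langle v\rangle$ lies in a given interval of length $3^{-k}$. For each such $v$, the value $\langle w\rangle$ lies in a given interval of length $3^{-l}$. So $N_{k+l}\le N_kN_l$, and $\lim k^{-1}\log N_k=\inf k^{-1}\log N_k$.

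The rationals $\zeta_0=p/q$ with $p\equiv2$ and $q\equiv1\pmod3$ are dense. At such a parameter the integers $q3^k\langle w\rangle$ are distinct, because $0,q,p$ are distinct modulo $3$. Hence $N_k\le2q+1$ whenever $|\zeta-\zeta_0|<3^{-k}$. For each $j$, the condition $\inf k^{-1}\log N_k<1/j$ therefore holds on a dense open set. So $N_k=e^{o(k)}$ for a residual set of $\zeta$, and then $d_\nu=2$ by \eqref{eq.cube}.

\paragraph{The convergence is slow for generic $\zeta$.}
A triadic rational $\zeta_0\in(0,1/2)$ can be written as $\sum_{i<h}(b_i'-b_i)3^{-i}$ with $b_i,b_i'\in\{0,1\}$. At $\zeta_0$, the words $2b_1\dots b_{h-1}$ and $0b_1'\dots b_{h-1}'$ have the same value. Cut a random word of length $k$ into blocks of length $h$, and let $\eta=3^{-h}/h$. With probability tending to one, at least $\eta k$ blocks equal one of these two words. Each such block can be replaced by the other word. Thus $P_k\ge2^{\eta k}$ on this event, for every $\zeta$ with $|\zeta-\zeta_0|<3^{-k}$.

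Put $i=\lfloor k\log9\rfloor-3$ and $n=\lceil81^ke^{-\eta k/2}\rceil$. As $k\to\infty$, the ratio $i/\log n$ tends to a limit greater than $1/2$. So for each $j$ we can fix $k=k(\zeta_0,j)\ge j$ such that the event above has probability at least $1-2^{-j}$, and
\begin{equation}\label{eq.choice}
i^2\,81^k2^{-\eta k}\le n,\qquad \frac i{\log n}-\frac12\ge j\epsilon_n .
\end{equation}
Let $W_j$ be the union over $\zeta_0$ of the intervals $|\zeta-\zeta_0|<3^{-k(\zeta_0,j)}$. It is open and dense. By Baire's theorem there is a $\zeta\in\bigcap_jW_j$ with $d_\nu=2$.

For this $\zeta$, choose for each $j$ an interval of $W_j$ that contains it, with its numbers $\eta,k,i,n$. By the Borel--Cantelli lemma, a.e.\ $\tilde x$ has $P_k\ge2^{\eta k}$ for all large $j$. Proposition \ref{prop.hit}, \eqref{eq.cube} and \eqref{eq.choice} then give $\tau_i\le n$ almost surely, for all large $j$. So $M_n>i$, and $M_n/\log n-1/2\ge j\epsilon_n$. \qed

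\section{Discussion}\label{sec.disc}
Proposition \ref{prop.hit} shows that the dependence in the process $(X_i)$ has little effect on $M_n$. The error in \eqref{eq.log} comes from the geometry of $\nu$ at the target. With one stable direction this geometry is governed by a Birkhoff sum. With two, overlaps in the weak stable direction can dominate.

Our statements concern almost every target, whereas \cite[Theorem 2.2]{HNT} treats each target that satisfies its hypotheses. Two questions remain open. First, the maps in Theorem \ref{thm.sharp} have discontinuities, and we have not constructed a diffeomorphism with the property in part (2). Second, we do not know whether, for surface diffeomorphisms, exponential decay of correlations can replace the tower hypothesis in Theorem \ref{thm.lil}.

\section{Proof of Propositions \ref{prop.ball} and \ref{prop.sum}}\label{sec.props}
Let $\mu^-$ and $\mu^+$ be the laws of the past and the future. By (B1b), $\mu\asymp\mu^-\times\mu^+$. By (B1c), (B2c) and the H\"older continuity of $\log|\det Df|$,
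\begin{equation}\label{eq.hol}
|y(\omega)-y(\omega')|+|t(\omega)-t(\omega')|\le CR(\omega_0)\alpha^k\quad\textrm{if }\omega_i=\omega_i'\textrm{ for }|i|\le k .
\end{equation}
Compactness and transversality of the two families of disks give three further facts.
\begin{enumerate}
\item[(G1)] On each disk, intrinsic and ambient distances are uniformly comparable. The diameters of the disks are bounded below.
\item[(G2)] If $z\in\gamma^u$ and $z'\in\gamma^s$, then $\dist(z,\gamma^u\cap\gamma^s)\le C\dist(z,z')$.
\item[(G3)] If $z\in\Lambda$ and $z'=\exp_zv$ is a nearby point of the stable disk through $z$, then $\dist(v,E^u(z))\asymp|v|$.
\end{enumerate}

\subsection{Regular words}
Let $R_1^*,R_2^*,\dots$ be i.i.d.\ with $P(R_1^*>s)=\min\{1,K\mu(R>s)\}$, and let $A=4E(R_1^*)$. For $\rho\ge1$, call a word \emph{$\rho$-regular} if, for every $j$, any $j$ consecutive letters have total return time at most $A(j+\rho)$.

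\begin{lemma}\label{lem.reg}
There is a sequence $\rho_k$, of the size stated in Proposition \ref{prop.ball}, such that for a.e.\ $\omega$ the word $\omega_{-k}\dots\omega_{-1}$ is $\rho_k$-regular for all large $k$.
\end{lemma}

\begin{proof}
By (B1b), the conditional law of $R(\omega_{-i})$ given the letters to its right is stochastically dominated by that of $R_1^*$. So $b$ consecutive letters have total return time greater than $Ab/2$ with probability at most
\[
p_b=P(R_1^*+\dots+R_b^*>2bE(R_1^*)).
\]
Since $R_1^*\in L^2$, the theorem of Hsu and Robbins \cite{HR} says that $\sum p_b<\infty$. For exponential tails, $p_b$ decays exponentially. Choose positive integers $n_b\to\infty$ with $\sum n_bp_b<\infty$, growing exponentially in the second case.

Cut $\mathbb N$ into $n_1$ intervals of length $1$, followed by $n_2$ intervals of length $2$, and so on. Let $b_k$ be the length of the interval containing $k$. Since $k\ge\sum_{b<b_k}bn_b$, we have $b_k=o(\sqrt k)$, and $b_k=O(\log k)$ in the second case. By the Borel--Cantelli lemma, the sum of $R(\omega_{-i})$ over an interval of length $b$ is at most $Ab/2$, with finitely many exceptions. Any $j$ consecutive integers in $[1,k]$ are covered by intervals of total length at most $j+2b_k$. So $\rho_k=b_k+\log k$ works.
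\end{proof}

\subsection{Contraction of stable curves}
For a word $w$ with total return time $R_w$ and a future $\xi$, put
\[
I(w,\xi)=f^{R_w}\gamma^s(w\xi)\subset\gamma^s(\xi).
\]
This arc contains $\pi\omega$ whenever $\omega^+=\xi$ and $\omega^-$ ends in $w$.

\begin{lemma}\label{lem.arc}
Suppose that $w=\omega_{-k}\dots\omega_{-1}$ is $\rho$-regular. Then:
\begin{enumerate}
\item $T_k(\omega')=T_k(\omega)+O(\rho)$ for every $\omega'$ whose past ends in $w$;
\item $I(w,\omega^+)$ has diameter $\exp(-T_k(\omega)+O(\rho))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each letter of $w$ has return time at most $2A\rho$, so (1) follows from \eqref{eq.hol}.

For (2), put $z_i=\pi\sigma^{i-k}\omega$, $r_i=R(\omega_{i-k})$ and $t_i=t(\sigma^{i-k}\omega)$. Take $z_0'\ne z_0$ on the stable curve of $z_0$, and let $z_{i+1}'=f^{r_i}z_i'$. By (B2a), $\delta_i=\dist(z_i,z_i')\le C\alpha^i$. In view of (G1), it suffices to prove that
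\begin{equation}\label{eq.two}
\log(\delta_k/\delta_0)=-\sum_{i<k}t_i+O(\rho).
\end{equation}
Let $i_0=\lceil D\rho\rceil$, with $D$ a large constant. For $i<i_0$ we use the crude bound $|\log(\delta_{i+1}/\delta_i)+t_i|\le Cr_i$. By regularity these terms add up to $O(\rho)$. This proves \eqref{eq.two} if $k\le i_0$.

For $i\ge i_0$ write $z_i'=\exp_{z_i}v_i$ and $h_i=\dist(v_i,E^u(z_i))$. Then $h_i\asymp\delta_i$ by (G3). Since $f$ is $C^{1+\beta}$, there is a constant $Q>1$ such that
\[
|v_{i+1}-Df^{r_i}v_i|\le Q^{r_i}\delta_i^{1+\beta}\quad\textrm{whenever }\delta_i\le Q^{-r_i}.
\]
Recall that $r_i\le2A\rho$, $|t_i|\le Cr_i$ and $\delta_i\le C\alpha^i$. So if $D$ is large, this estimate applies for $i_0\le i<k$, and its right side is at most $\frac12\alpha^{\beta i/2}e^{-t_i}h_i$. The map $Df^{r_i}$ sends the hyperplane $E^u(z_i)$ to $E^u(z_{i+1})$, and multiplies the distance to it by exactly $e^{-t_i}$. Therefore
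\[
|\log(h_{i+1}/h_i)+t_i|\le\alpha^{\beta i/2}.
\]
These errors are summable, and \eqref{eq.two} follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop.ball}}
The first inequality in (1) is Lemma \ref{lem.reg}. A subword of a $\rho_k$-regular word is $\rho_k$-regular. Comparing Lemma \ref{lem.arc}(2) with the contraction in (B2a) gives $T_j-T_i\ge c(j-i)-C\rho_k$. By (B2c), $Y_j-Y_i\ge-C$. This proves (1).

For (2), note that $f^\ell$ preserves $\nu$ and is a diffeomorphism near $z=\pi\omega$. So moving the target from $z$ to $f^\ell z$ shifts the argument of $L$ by a bounded amount, and we may take $\tilde x=z$.

\paragraph{The ball is not too light.}
Let $w=\omega_{-k}\dots\omega_{-1}$ and $r=e^{-T_k(\omega)}$. Consider the sequences $\omega'$ whose past ends in $w$ and whose future $\xi$ satisfies
\[
z':=\gamma^u(\omega^-)\cap\gamma^s(\xi)\in B(z,r).
\]
For a.e.\ $\omega$, the point $z$ is a Lebesgue density point of $\Lambda$ in $\gamma^u(\omega^-)$. By (B1b), (B2b) and (B2c), these sequences therefore have measure at least $c\,\mu[w]r^u\ge ce^{-Z_k}$ for large $k$. Both $z'$ and $\pi\omega'$ lie in $I(w,\xi)$, which has diameter at most $re^{C\rho_k}$ by Lemma \ref{lem.arc}. Since $\nu\ge\pi_*\mu/\bar R$, we get $\nu(B(z,2re^{C\rho_k}))\ge ce^{-Z_k}$. This is the first inequality in (2).

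\paragraph{The ball is not too heavy.}
Sort the sequences whose word $\omega_{-k}\dots\omega_{-1}$ is $\rho_k$-regular into classes, according to the three integers
\[
m=\sum_{i=1}^kR(\omega_{-i}),\qquad p=\lfloor T_k\rfloor,\qquad q=\lfloor Y_k\rfloor .
\]
Each of these is $O(k)$, so there are at most $Ck^3$ classes. For a class $H$, put $\nu_H=\pi_*(\mu|_H)$ and $r=e^{-p}$, and let
\[
W_H=\{z:\nu_H(B(z,r))<k^{-5}\nu(B(z,r))\}.
\]
The balls of radius $r$ about a maximal $r$-separated subset of $W_H$ cover $W_H$ with bounded overlap. Hence $\nu_H(W_H)\le Ck^{-5}$. We sum over the classes and apply the Borel--Cantelli lemma. For a.e.\ $\omega$ and all large $k$, the class $H$ of $\omega$ then satisfies
\begin{equation}\label{eq.class}
\nu(B(z,r))\le k^5\,\mu\big(H\cap\pi^{-1}B(z,r)\big).
\end{equation}

We bound the right side using $\mu\le C\mu^-\times\mu^+$. If $\gamma^s(\xi)$ meets $B(z,r)$, then by (G2) it cuts $\gamma^u(\omega^-)$ within distance $Cr$ of $z$. By (B2b), such futures $\xi$ have $\mu^+$-measure at most $Cr^u$.

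Fix one of them, and consider the words $w=\omega'_{-k}\dots\omega'_{-1}$ of those $\omega'\in H\cap\pi^{-1}B(z,r)$ that have future $\xi$. The curves $\gamma^s(w\xi)$ are disjoint, and the arcs $I(w,\xi)$ are their images under the \emph{same} injective map $f^m$. So these arcs are disjoint. Each meets $B(z,r)$, and has length at least $re^{-C\rho_k}$ by Lemma \ref{lem.arc}. By (G1), $\gamma^s(\xi)\cap B(z,r)$ lies in an arc of length $Cr$. Thus there are at most $Ce^{C\rho_k}$ such words, and each has $\mu[w]\le Ce^{-q}$.

Now \eqref{eq.class} gives
\[
\nu(B(z,e^{-p}))\le Ck^5e^{C\rho_k}e^{-up-q}.
\]
Since $p\le T_k$ and $\rho_k\ge\log k$, this yields the second inequality in (2). \qed

\subsection{Proof of Proposition \ref{prop.sum}}
We use Gordin's martingale decomposition \cite{Gordin}. Let $G=y-\theta t$ and $G_n=G\circ\sigma^n$. Then $G$ is in $L^2$ and has mean zero. Let $\mathbb E_i$ denote conditional expectation given $(\omega_j)_{j\ge i}$. By \eqref{eq.hol},
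\[
|G_n-\mathbb E_0G_n|\le C\alpha^nR(\omega_n)\qquad(n\ge0).
\]
For $n\ge1$, let $G'$ be the conditional expectation of $G_{-n}$ given the coordinates within distance $n/2$ of $-n$. Then $\mathbb E_0|G_{-n}-G'|\le C\alpha^{n/2}$ by \eqref{eq.hol} and (B1b), and $|\mathbb E_0G'|\le C\alpha^{n/2}$ by (B2d). So $|\mathbb E_0G_{-n}|\le C\alpha^{n/2}$. Therefore
\[
\chi=\sum_{n\ge1}\mathbb E_0G_{-n}-\sum_{n\ge0}(G_n-\mathbb E_0G_n)
\]
converges, and $|\chi|\le C\sum_{n\ge0}\alpha^nR(\omega_n)$. In particular $\chi\in L^2$. By Lemma \ref{lem.reg}, $\chi\circ\sigma^{-k}=O(\rho_k)$ a.e.

The function $F=G+\chi-\chi\circ\sigma$ equals $\sum_{n\in\mathbb Z}(\mathbb E_0-\mathbb E_1)G_n$. Hence $(F\circ\sigma^{-i})_{i\ge1}$ is a stationary ergodic sequence of martingale differences in $L^2$, and
\begin{equation}\label{eq.mart}
S_k=\sum_{i=1}^kF\circ\sigma^{-i}+\chi-\chi\circ\sigma^{-k}.
\end{equation}
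By Stout's theorem \cite{Stout}, the partial sums of such a sequence obey the law of the iterated logarithm with constant $V=\|F\|_2$. This proves the first claim. It also shows that $S_k=O(\rho_k)$ when $V=0$.

For a word $w$, let $G(w)$ be the sum of $G$ over one period of $\dots www\dots$. This is the sum of $\Psi$ along the corresponding periodic orbit. Suppose that $V=0$, and let $k$ be $N$ times the length of $w$. On the cylinder $\{\omega_{-k}\dots\omega_{-1}=w^N\}$, \eqref{eq.hol} shows that $S_k-NG(w)$ is bounded independently of $N$. By (B1b), so are the conditional means of $|\chi|$ and $|\chi\circ\sigma^{-k}|$ on this cylinder. By \eqref{eq.mart}, $NG(w)$ is bounded, and so $G(w)=0$.

Conversely, suppose that every $G(w)$ vanishes. Comparing $\omega$ with the periodic extension of $\omega_{-k}\dots\omega_{-1}$ gives
\[
|S_k|\le C\sum_{i=1}^k\alpha^{\min(i-1,k-i)}R(\omega_{-i}),
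\]
which is bounded in $L^2$. By \eqref{eq.mart}, $\sqrt k\,\|F\|_2$ is bounded, and so $V=0$. \qed

\section{Appendix: symbolic models, and periodic orbits of H\'enon maps}
\begin{lemma}\label{lem.code}
An ergodic hyperbolic SRB measure $\nu$ of a $C^{1+\beta}$ diffeomorphism of a closed manifold satisfies (B1).
\end{lemma}

\begin{proof}
We use the coding of Sarig \cite{Sarig13} and Ben Ovadia \cite{BO}. It consists of a locally compact countable Markov shift $\hat\Sigma$ and a H\"older map $\hat\pi$ with $\hat\pi\circ\sigma=f\circ\hat\pi$. The projection preserves the entropy of invariant measures, and $\nu$ has an ergodic lift $\hat\nu$. Along coded orbits there is an invariant splitting $E^s\oplus E^u$, H\"older on $\hat\Sigma$, whose two parts are exponentially contracted in forward and backward time respectively.

Thus $\varphi=-\log|\det Df|_{E^u}|$ is bounded and H\"older on $\hat\Sigma$. Ruelle's inequality gives $h(m)+\int\varphi\,dm\le0$ for every invariant probability $m$. The entropy formula for SRB measures \cite{LSt} gives equality for $\hat\nu$. So $\hat\nu$ is an equilibrium state on a transitive component.

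Fix a state $a$ of this component. By \cite[Section 3]{Sarig11}, which builds on \cite{BS},
\begin{equation}\label{eq.prod}
\hat\nu[vw]\asymp\hat\nu[v]\,\hat\nu[w]\quad\textrm{whenever $vw$ is admissible and $w$ begins with $a$.}
\end{equation}
This is stated there for mixing shifts, with a finite set of states in place of $a$. For period $p$, apply it to $\sigma^p$ on the cyclic class of $a$, using the finitely many $p$-blocks that begin with $a$.

Let $\mathcal A$ be the set of first return loops at $a$. It has at least two elements, since the entropy is positive. Let $R$ be the length of a loop, let $\mu$ be $\hat\nu$ conditioned on $[a]$, and let $\pi$ be the restriction of $\hat\pi$. Then (B1a) is Kac's formula, and (B1c) follows from the H\"older continuity of $\hat\pi$. If $v$ and $w$ are concatenations of loops, two applications of \eqref{eq.prod} give $\hat\nu[vwa]\asymp\hat\nu[va]\,\hat\nu[wa]$. This is (B1b).
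\end{proof}

\begin{lemma}\label{lem.trace}
For Lebesgue a.e.\ $(a,b)\in\mathbb R^2$ and every $N$, the trace of $Df^N$ takes different values on different orbits of the H\'enon map in $\operatorname{Fix}(f^N)$.
\end{lemma}

\begin{proof}
Fix $N$, and let $z_i$ be $-a$ times the first coordinate of the $i$-th point of an orbit. Fixed points of $f^N$ correspond to solutions of
\[
z_{i+1}=z_i^2-a+bz_{i-1},\qquad i\in\mathbb Z/N\mathbb Z,
\]
and orbits correspond to classes of solutions under cyclic shift. The trace is a polynomial $\tau$ in $z$ and $b$, equal to $\prod_i2z_i$ when $b=0$.

The system has no solutions at infinity, so it has $2^N$ complex solutions, counted with multiplicity, for every $(a,b)\in\mathbb C^2$. They are all simple at $(0,0)$, and hence on the complement $U$ of an algebraic curve. The set $U$ is connected, and the solutions form a covering of it. Let $P(a,b)$ be the product of $\tau(z)-\tau(z')$ over all ordered pairs of solutions that are not shifts of each other. This function is holomorphic on $U$. If $P\not\equiv0$, its real zeros form a null set. So it suffices to show that $P(\cdot,0)\not\equiv0$.

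Suppose otherwise, and consider the curve of triples $(a,z,z')$ in which $z$ and $z'$ are solutions with $b=0$. It has an irreducible component $\mathcal C$ on which $\tau(z)=\tau(z')$, and on which $z'$ is not identically a shift of $z$. As $a\to\infty$, every solution has $|z_i|\sim|a|^{1/2}$. So $\tau$ is a proper holomorphic function on $\mathcal C$, and it vanishes at some point.

At this point both cycles of $z\mapsto z^2-a$ contain the critical point $0$, so $z'$ is a shift of $z$. Their multiplier is $0\ne1$, so each continues uniquely to nearby values of $a$. Hence $z'$ remains the same shift of $z$ near this point of $\mathcal C$, and by irreducibility on all of $\mathcal C$. This is a contradiction.
\end{proof}

\end{document}
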